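\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ox{\otimes}
\def\bx{\boxtimes}
\def\M{\mathbb M}
\def\hit{\rightharpoonup}
\def\piR{\sqcap^R}
\def\piL{\sqcap^L}
\def\pbR{\overline\sqcap^R}
\def\pbL{\overline\sqcap^L}
\def\lt{\widetilde\lambda}
\def\HM{M^{(A)}_B}
\def\Hom{\mathsf{Hom}^{(A)}_B}
\def\End{\mathsf{End}^{(A)}_B}
\def\Ker{\mathsf{Ker}}

\begin{document}

\title[Galois descent over weak multiplier bialgebras]
{Galois descent for Hopf modules\\ over weak multiplier bialgebras}
\author{Claude}
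\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm's Fundamental Theorem describes the Hopf modules over a regular weak
multiplier bialgebra $A$ with a full comultiplication and an antipode. Under
the same hypotheses on $A$, we extend it from $A$ itself to all $A$-comodule
algebras with local units. A relative Hopf module is shown to induce an
equivalence with the firm modules over an algebra of coinvariants if and only
if it is faithfully flat and a single canonical map is bijective. No unit, no
integrals and no bijectivity of the antipode are required. If the antipode is
bijective, then we also prove a Schneider type theorem: surjectivity of the
canonical map and exactness of the coinvariants are sufficient. Since there is
no coaction into a cofree module, the usual proofs do not apply. We show
instead that every relative Hopf module is generated by kernels of morphisms
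between cofree ones.
\end{abstract}
\maketitle

\section*{Introduction}

For a Hopf algebra $A$ over a field, the Fundamental Theorem of Hopf Modules
is the case $B=A$ of a structure theorem for comodule algebras $B$. The
relative Hopf modules are equivalent, via induction, to the modules over the
coinvariant subalgebra $C$ if and only if $B$ is faithfully flat over $C$ and
the canonical map $B\ox_C B\to B\ox A$ is bijective \cite{DoTa}. For a
bijective antipode, Schneider \cite{Schn} showed that it is enough that the
canonical map be surjective and $B$ be an injective comodule. Results of this
kind are known for weak Hopf algebras \cite{CaDG,BTW}. They are also known for
corings, where $B$ can be replaced by a more general comodule $\Sigma$
\cite{EKGT} and $C$ by a non-unital left ideal in its endomorphism ring
\cite{GTV,GT}.

Much less is known if $A$ has no unit. B\"ohm \cite[Theorem 7.12]{Bo} proved
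the case $B=A$ for regular weak multiplier bialgebras with a left and right
full comultiplication and an antipode. A non-weak version in braided
categories is due to B\"ohm and Lack \cite{BoLa}. For other comodule algebras,
Van Daele and Zhang \cite{VDZ} developed a Galois theory over multiplier Hopf
algebras, see also \cite{DC}, and Zhou \cite{Zhou} recently extended it to the
weak case. These Galois theories assume that $A$ has integrals and a bijective
antipode, and they work with the dual algebra that the integrals provide.

We prove the structure theorem with no assumption on $A$ beyond those in
\cite[Theorem 7.12]{Bo}. Let $B$ be a comodule algebra with local units, let
$\Sigma$ be a relative Hopf module, and let $C$ be an algebra of endomorphisms
of $\Sigma$ with local units, such that $C\Sigma=\Sigma$. Theorem
\ref{thm:main} says that $(-)\ox_C\Sigma$ is an equivalence from firm
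$C$-modules to relative Hopf modules if and only if $C$ is an algebra of
coinvariants (Definition \ref{def:coinv}), $\Sigma$ is faithfully flat over
$C$, and a canonical map is bijective. For a bijective antipode it also gives
Schneider's criterion, with exactness of the coinvariants in place of
injectivity. B\"ohm's theorem is the case when $\Sigma=B=A$ and $C$ is the
base algebra.

The classical proofs use that a Hopf module $V$ is the kernel of a morphism
$V\ox A\to V\ox A\ox A$ between cofree modules. In the multiplier setting
there is no map $V\to V\ox A$ to start from, and $V$ need not embed into any
cofree module. For example, if $A$ is the algebra of finitely supported
functions on an infinite group, then the trivial representation is a quotient
of $A$ but not a subobject. Our substitute is Theorem \ref{thm:generation}:
any Hopf module is a {\em quotient} of a direct sum of such kernels. This
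depends on the antipode in an essential way.

Section \ref{sec:prelims} collects what we need from \cite{BGL,Bo}. In Section
\ref{sec:coideals} we prove a finiteness property of coideals, which takes
over the role of integrals. Relative Hopf modules are introduced in Section
\ref{sec:relative} and Theorem \ref{thm:generation} is proven in Section
\ref{sec:generation}. Section \ref{sec:structure} contains the structure
theorem. In Section \ref{sec:Galois} we prove a version in terms of the usual
Galois map on $B\ox_C B$ and deduce B\"ohm's theorem. We also give two
examples of behavior which does not occur in the unital case: an equivalence
does not force the usual Galois map to be surjective, and the structure
theorem fails without an antipode. We do not treat non-regular
comultiplications, nor the left-right symmetry which is a further part of
Schneider's theorem.

\section{Preliminaries}\label{sec:prelims}

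\subsection{Notation}

We work over a field $k$. The identity map of a vector space $V$ is denoted by
$V$, and superscripts as in $f^{13}$ indicate the tensor factors on which a
map acts. Products of subspaces mean linear spans of products.

An algebra $B$ has {\em local units} if for any finite subset there is
$u\in B$ such that $ub=b=bu$ for all $b$ in that subset. By \cite{Tom} this
holds whenever $b\in bB\cap Bb$ for all $b\in B$. For a right module $M$ over
such an algebra, $M\ox_B B\cong MB=\{m\,|\,m\in mB\}$, and $M\mapsto MB$ is an
exact functor. The module $M$ is {\em firm} if $MB=M$. Firm right modules are
non-degenerate, they are modules over the multiplier algebra $\M(B)$, and they
constitute an abelian category $M_B$ with generator $B$.

\subsection{Weak multiplier bialgebra with an antipode}

Except in Example \ref{ex:no_antipode}, {\em $A$ is a regular weak multiplier
bialgebra with a left and right full comultiplication, possessing an antipode
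$S$}, see \cite{BGL} and \cite[Section 1]{Bo}. The following facts are taken
from these papers.

The algebra $A$ is idempotent and non-degenerate, with multiplication $\mu$.
It has a multiplicative and coassociative comultiplication
$\Delta:A\to\M(A\ox A)$ with a counit $\epsilon$. All of
\begin{align*}
T_1(a\ox b)&=\Delta(a)(1\ox b),& T_2(a\ox b)&=(a\ox 1)\Delta(b),\\
T_3(a\ox b)&=(1\ox b)\Delta(a),& T_4(a\ox b)&=\Delta(b)(a\ox 1)
\end{align*}
belong to $A\ox A$. We write them in Sweedler notation, as in
$T_1(a\ox b)=a_1\ox a_2b$, cf.\ \cite{VD}. There is an idempotent
$E\in\M(A\ox A)$ such that
\begin{equation}\label{eq:ranges}
T_1(A\ox A)=E(A\ox A),\qquad T_2(A\ox A)=(A\ox A)E=(A\ox A)\Delta(A).
\end{equation}
By non-degeneracy, if $U\subseteq V$ are vector spaces and $z\in V\ox A$
satisfies $z(1\ox A)\subseteq U\ox A$ or $(1\ox A)z\subseteq U\ox A$, then
$z\in U\ox A$. We use this without further comment.

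The base algebras $R=\piR(A)=\pbR(A)$ and $L=\piL(A)=\pbL(A)$ are the ranges
of linear maps $A\to\M(A)$. They are commuting subalgebras with local units,
and $A$ is firm over them on both sides. For firm modules, $\ox_R$ and $\ox_L$
are natural retracts of $\ox$, so they are exact. For $a\in A$, $r\in R$ and
$l\in L$ we have $E(1\ox a),(1\ox a)E\in R\ox A$ and $E(r\ox 1)\in R\ox L$,
and
\begin{equation}\label{eq:base}
\begin{array}{ll}
\Delta(la)=(l\ox 1)\Delta(a),\qquad&\Delta(ar)=\Delta(a)(1\ox r),\\[2pt]
\piR(ar)=\piR(a)r,&(R\ox\epsilon)(E(1\ox ra))=r\,\pbR(a).
\end{array}
\end{equation}

The antipode $S:A\to\M(A)$ is anti-multiplicative and anti-comultiplicative,
and $S(A)A=A=AS(A)$. Its extension to $\M(A)$ obeys $S\pbR=\piL$ and
$S\pbL=\piR$ \cite[6.12--6.16]{BGL}. As multipliers,
\begin{equation}\label{eq:S}
S(a_1)a_2=\piR(a),\qquad a_1S(a_2)=\piL(a),\qquad
a_1\piR(a_2)=a=\piL(a_1)a_2.
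\end{equation}
We need two more identities:
\begin{align}
\piR(a_1)\ox a_2b&=(1\ox a)E(1\ox b),\label{eq:E1}\\
S(a_2)a_3b\ox S(a_1)&=E(b\ox S(a)).\label{eq:E2}
\end{align}
The first one is in the proof of \cite[Lemma 6.4]{Bo}. For the second one,
start from $a_1\ox S(a_2)a_3bc=a\pbR(b_2)\ox b_1c$, which is the identity
$R_1T_1=G_1$ in \cite[Section 1.4]{Bo}. Apply $S$ to the first factor, flip,
and use $b_1c\ox\piL(b_2)=E(bc\ox 1)$ from \cite[(3.4)]{BGL}.

The existence of local units in the next lemma is due to Van Daele and Wang
\cite[Proposition 2.21]{VDW2}, who work over the complex numbers.

\begin{lemma}\label{lem:units}
The antipode maps $A$ into $A$, and $A$ has local units. For any finite subset
of $A$ there is $u\in A$ such that $S(u)a=a=S^2(u)a$ for all $a$ in that
subset.
\end{lemma}

\begin{proof}
Given $a$, choose $e\in A$ such that $\pbL(e)a=a$. Then
$S(a)=S(a)\piR(e)=\mu(S\ox A)T_4(a\ox e)$ belongs to $A$.

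Next choose $e$ such that $a\piR(e)=a$ and write $a=\sum_i a^iS(b^i)$. The
element $z=\sum_i a^iS(e_1b^i)\ox e_2$ of $A\ox A$ satisfies
$z(1\ox d)=aS(e_1)\ox e_2d\in aA\ox A$ for all $d\in A$. So $z\in aA\ox A$ and
$a=\mu(z)\in aA$. Symmetrically, $a\in Aa$.

Finally, $A=S(A)A$ and $S(A)=S(AS(A))=S^2(A)S(A)$, so also $A=S^2(A)A$. Write
the given elements as sums of terms $S(b)a'$, and also as sums of terms
$S^2(b)a'$. Take for $u$ a local unit of all occurring elements $b$.
\end{proof}

\subsection{Comodules}

A right {\em comodule} \cite[Definition 2.2]{Bo} is a vector space $V$ with
linear maps $\lambda,\varrho:V\ox A\to V\ox A$ such that
$(1\ox a)\lambda(v\ox b)=\varrho(v\ox a)(1\ox b)$ and
\begin{equation}\label{eq:comod}
\lambda^{12}\lambda^{13}(v\ox E(a\ox b))=\lambda^{12}\lambda^{13}(v\ox a\ox b),
\qquad \lambda^{12}\lambda^{13}T_1^{23}=T_1^{23}\lambda^{12}.
\end{equation}
By \cite[Proposition 2.1]{Bo}, it follows that
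\begin{equation}\label{eq:coass}
\lambda^{12}\lambda^{13}T_4^{23}=T_4^{23}\lambda^{13},\qquad
\varrho^{12}T_1^{23}\lambda^{13}=T_1^{23}\varrho^{12}.
\end{equation}
We write $\lambda(v\ox a)=v_0\ox v_1a$ and $\varrho(v\ox a)=v_0\ox av_1$. With
$u$ as in Lemma \ref{lem:units}, also
$$
\lt(v\ox a):=v_0\ox S(v_1)a:=v_0\ox S(uv_1)a
\quad\textrm{and}\quad
v_0\ox S^2(v_1)a:=v_0\ox S^2(v_1u)a
$$
are finite sums, independent of $u$. Note that
$\lt(V\ox S)=(V\ox S)\varrho$.

A comodule is {\em full} if the first legs of the range of $\lambda$ span $V$.
It is then a firm $R$-bimodule via $v\,\pbR(a)=v_0\epsilon(v_1a)$ and
$\piR(a)v=v_0\epsilon(av_1)$ \cite[Theorem 4.5]{Bo}. Thus
$E_1(v\ox a):=E(v\ox a)$ and $(v\ox a)E$ are meaningful. Examples are
$(A,T_1,T_3)$, and $R$ with $\lambda(r\ox a)=(1\ox r)E(1\ox a)$.

For full comodules $V$ and $W$, the space $V\ox W$ is a comodule via
$v_0\ox w_0\ox v_1w_1a$. It has an idempotent endomorphism $G_1$, built from
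the $R$-actions, whose range is a full comodule isomorphic to $V\ox_R W$. Full
comodules constitute a monoidal category in this way \cite[Section 5]{Bo}. By
\cite[Lemma 5.4]{Bo},
\begin{equation}\label{eq:G}
\lambda_W^{23}G_1^{12}=G_1^{13}\lambda_W^{23},\qquad
G_1^{12}\lambda_V^{13}=\lambda_V^{13}E_1^{23},\qquad
\lambda_{V\ox W}G_1^{12}=\lambda_{V\ox W}.
\end{equation}
By the last equality, any comodule map $f$ from $V\ox W$ to a full comodule
obeys $fG_1=f$. By \cite[Lemma 6.4]{Bo},
\begin{equation}\label{eq:inverse}
\lambda\lt=E_1,\qquad \lt\lambda=G_1,\qquad \lt E_1=\lt=G_1\lt.
\end{equation}

Let $A'$ be the space of linear functionals $\omega$ on $A$ such that
$\omega=\omega((-)u)$ for some $u\in A$. They separate the points of $A$, and
they extend to $\M(A)$ by the same formula. They act on any comodule by
$\omega\hit v:=v_0\,\omega(v_1u)$. Writing $E(u\ox u)$ as a value of $T_1$ and
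using \eqref{eq:comod}, one obtains
$$
\omega\hit(\omega'\hit v)=(\omega*\omega')\hit v,\qquad\textrm{where}\quad
\omega*\omega':=\omega(\omega'\hit -)\in A'.
$$
A subspace is stable under $\lambda$, equivalently under $\varrho$, if and
only if it is an $A'$-submodule. Comodule maps are the $A'$-linear maps. In a
full comodule $v\in vR\subseteq A'\hit v$, so its subcomodules and quotients
are full.

\section{A finiteness property of coideals}\label{sec:coideals}

A {\em right coideal} is a subcomodule of $A$. A {\em left coideal} is a
subspace $Y$ such that $\Delta(Y)(A\ox 1)\subseteq A\ox Y$, equivalently,
$(A\ox 1)\Delta(Y)\subseteq A\ox Y$. The antipode takes coideals of either
kind to the other kind. Finitely generated coideals are usually infinite
dimensional, but they still admit a duality. For a finite dimensional subspace
$N\subseteq A$, put
$$
J_N:=\{\omega\in A'\,|\,\omega\hit N=0\},\quad X_N:=A'/J_N,\quad
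Y_N:=\{y\in A\,|\,J_N\hit y=0\}.
$$
For $x=[\omega]\in X_N$ and $y\in Y_N$, the elements $x\hit y:=\omega\hit y$
and $\langle x,y\rangle:=\epsilon(x\hit y)=\omega(y)$ are well defined.

\begin{lemma}\label{lem:XY}
For finite dimensional subspaces $N\subseteq N'$ of $A$, the following hold.
\begin{itemize}
\item[{(1)}] $Y_N$ is a left coideal and $N\subseteq Y_N\subseteq Y_{N'}$.
\item[{(2)}] $X_N$ is a full comodule. The projection $X_{N'}\to X_N$ and the
maps $(-)\hit y:X_N\to A$, for $y\in Y_N$, are comodule maps.
\item[{(3)}] $\langle x_0,y\rangle x_1a=(x\hit y)a$ for $x\in X_N$,
$y\in Y_N$ and $a\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) holds since $\omega\hit(-)$ commutes with $y\mapsto\phi(ay_1)y_2$,
for any $a\in A$ and any functional $\phi$. For a basis $a^1,\dots,a^n$ of
$N$, the map $[\omega]\mapsto(\omega\hit a^i)_i$ identifies $X_N$ with an
$A'$-submodule of $A^{\oplus n}$. The maps in (2) are $A'$-linear, which
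proves (2). In particular, $(x_0\hit y)\ox x_1a=T_1((x\hit y)\ox a)$. Applying
$\epsilon\ox A$ gives (3).
\end{proof}

\begin{lemma}\label{lem:product}
Let $Y$ be a left coideal, $p\in A$ and $\omega\in A'$. If
$\omega\hit(Yp)=0$, then $\omega(y(-))\hit p=0$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Since $T_1(y\ox p)\in A\ox Yp$, we have
$$
0=S(y_1)(\omega\hit(y_2p))=S(y_1)y_2p_1\,\omega(y_3p_2)
=\piR(y_1)p_1\,\omega(y_2p_2)=p_1\,\omega(yp_2).
$$
The second equality is the pentagon in \eqref{eq:comod} for the comodule $A$,
and the third one is \eqref{eq:S}. The last one follows from \eqref{eq:E1} and
$E\Delta(p)=\Delta(p)$.
\end{proof}

For $e\in A$, let $U_e:=A'\hit e$ be the right coideal generated by $e$. For
any $u\in A$, the space $uU_e$ lies in the first leg of $T_2(u\ox e)$, so it
is finite dimensional. If $S(u)d=d$ then $S(U_e)d=S(uU_e)d$. Therefore
\begin{equation}\label{eq:finite}
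\dim S(U_e)d<\infty\qquad\textrm{for all }e,d\in A.
\end{equation}

\begin{proposition}\label{prop:finite}
For any $r\in R$ there is a finite dimensional subspace $P\subseteq A$ with
the following property. If $Y$ is a left coideal and $YP$ lies in a finite
dimensional subspace $N$, then $Yr\subseteq Y_N$.
\end{proposition}

\begin{proof}
Write $r=\piR(e)$ and put $P:=S(U_e)e$. We claim that for $\omega\in A'$,
\begin{equation}\label{eq:partition}
\omega\hit P=0\quad\Rightarrow\quad\omega(r)=0.
\end{equation}
Let $\omega=\omega((-)u)$ and write $T_1(e\ox u)=\sum_i e^i\ox u^i$ with
linearly independent elements $e^i\in U_e$. Lemma \ref{lem:product}, applied
to the left coideal $S(U_e)$, gives $\sum_i e^i\omega(yu^i)=0$ for all
$y\in S(U_e)$. So each $\omega(yu^i)$ vanishes. Consequently
$\omega(r)=\omega(ru)=\sum_i\omega(S(e^i)u^i)=0$.

Now let $Y$ and $N$ be as in the statement, $y\in Y$ and $\omega\in J_N$. By
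Lemma \ref{lem:product}, $\omega(y(-))\hit P=0$. Thus $\omega(yr)=0$ by
\eqref{eq:partition}. This applies also to $\omega'*\omega\in J_N$ for every
$\omega'\in A'$, whence $\omega\hit(yr)=0$.
\end{proof}

\section{Relative Hopf modules}\label{sec:relative}

\begin{definition}
A {\em comodule algebra} is an algebra $B$ with local units and a full
comodule structure, such that the multiplication $B\ox B\to B$ is a comodule
map. A {\em pre-Hopf module} is a full comodule $V$ with an associative action
$V\ox B\to V$ which is a comodule map. It is a (relative) {\em Hopf module} if
$VB=V$. Morphisms are the $B$-linear comodule maps, and $\HM$ denotes the
category of Hopf modules.
\end{definition}

For $B=A$ this is \cite[Definition 7.1]{Bo}, in view of Lemma
\ref{lem:units}. From now on $B$ is any comodule algebra. The category $\HM$
is abelian, with kernels, cokernels and direct sums computed in vector spaces.
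The action of a Hopf module $V$ factorizes through an $R$-bimodule map
$V\ox_R B\to V$. For any full comodule $X$, the tensor product $X\ox_R V$ is a
Hopf module via the action on $V$. In particular, $V$ is a quotient of the
Hopf module $V\ox_R B$. As a $B$-module, the latter is a direct summand of a
direct sum of copies of $B$.

For $W\in M_B$, equip $W\ox A$ with the maps $W\ox T_1$ and $W\ox T_3$, and
with the action $(w\ox a)b=wb_0\ox ab_1$. By the second equality in
\eqref{eq:coass}, it is a pre-Hopf module. We call
$$
W\bx A:=(W\ox A)B
$$
the {\em cofree} Hopf module on $W$. The functor $(-)\bx A$ is exact and
preserves direct sums.

\begin{definition}
Let $M$ be a pre-Hopf module and $W\in M_B$. A $B$-linear map $g:M\to W$ is
{\em bounded} if for any $m\in M$ there is an element $\hat g(m)\in W\ox A$,
necessarily unique, such that
$$
\hat g(m)(1\ox a)=g(m_0)\ox m_1a\qquad\textrm{for all }a\in A.
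$$
\end{definition}

\begin{lemma}\label{lem:bounded}
For a pre-Hopf module $M$ and $W\in M_B$, the following hold.
\begin{itemize}
\item[{(1)}] If $g:M\to W$ is bounded, then $\hat g:M\to W\ox A$ is a
morphism. Its kernel is the largest subcomodule contained in $\Ker(g)$.
\item[{(2)}] If $M$ is a Hopf module, then $g\mapsto\hat g$ is a bijection
from the bounded maps to $\Hom(M,W\bx A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Multiplied on the right by $1\ox a$, both $\hat g(mb)$ and $\hat g(m)b$
become $g(m_0)b_0\ox m_1b_1a$. So $\hat g$ is $B$-linear. For $a,a'\in A$,
write $E(a'\ox a)=\sum_iT_1(p^i\ox q^i)$. By \eqref{eq:comod},
\begin{align*}
(\hat g(m_0)\ox m_1a)(1\ox a'\ox 1)
&=\textstyle\sum_i(g\ox T_1)(\lambda(m\ox p^i)\ox q^i)\\
&=((W\ox T_1)(\hat g(m)\ox a))(1\ox a'\ox 1).
\end{align*}
So $\hat g$ is a comodule map. Finally, $\hat g(m)=0$ if and only if
$g(A'\hit m)=0$.

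(2) Injectivity follows from (1). The map $W\ox\epsilon$ takes $(w\ox a)b$ to
$w(\piR(a)b)$, so it is $B$-linear on $W\bx A$. For a morphism
$f:M\to W\bx A$, put $g:=(W\ox\epsilon)f$. Since $(\epsilon\ox A)T_1=\mu$, we
get $g(m_0)\ox m_1a=f(m)(1\ox a)$. That is, $f=\hat g$.
\end{proof}

\begin{definition}\label{def:local}
For $W,W'\in M_B$, a $B$-linear map $\theta:W\ox A\to W'$ is {\em local} if
for any $w\in W$ there is $u\in A$ such that
$\theta(wb\ox a)=\theta(wb\ox ua)$ for all $b\in B$ and $a\in A$.
\end{definition}

A local map is bounded, with $\hat\theta(w\ox a)=\theta(w\ox ua_1)\ox a_2$.
So it determines a Hopf module
$$
Q_\theta:=\Ker(\hat\theta)B=\Ker(\hat\theta:W\bx A\to W'\bx A).
$$

\section{Generating Hopf modules by kernels}\label{sec:generation}

Fix a Hopf module $V$. We regard $V\ox A$ as the pre-Hopf module associated
to the underlying $B$-module of $V$, and $A\ox V$ as a tensor product of
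comodules, with $B$ acting on $V$. Consider the maps
\begin{align*}
\Phi&:A\ox V\to V\ox A,& a\ox v&\mapsto v_0\ox av_1,\\
\Psi&:V\ox A\to V\ox A,& v\ox a&\mapsto v_0\ox v_1S(a).
\end{align*}
We write $\Psi(z)=z^V\ox z^A$, with implicit summation.

\begin{lemma}\label{lem:Psi}
For $z\in V\ox A$, $v\in V$, $a\in A$ and $b\in B$, the following hold.
\begin{itemize}
\item[{(1)}] $\Phi$ is a $B$-linear comodule map and
$\Psi\Phi(a\ox v)=E(v\ox S(a))$.
\item[{(2)}] $\Psi(zb)=z^Vb\ox z^A$.
\item[{(3)}] $z^V\ox\Delta(z^A)(a\ox 1)=
\lambda((z_0)^V\ox S(z_1)a)\ox(z_0)^A$.
\item[{(4)}] $(z_0)^V\ox\Delta((z_0)^A)(z_1a\ox 1)=\lambda(z^V\ox a)\ox z^A$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The map $\Phi$ is $B$-linear since $V$ is a Hopf module, and it is a
comodule map by the second equality in \eqref{eq:coass}. Moreover,
$\Psi\Phi(a\ox v)=\lambda\lt(v\ox S(a))$, so \eqref{eq:inverse} applies.

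In the other parts we may take $z=v\ox p$.

(2) Denoting the action on $V$ by $\nu$,
\begin{align*}
\Psi(zb)&=(\nu\ox A)\lambda_V^{13}(v\ox\lambda_B\lt_B(b\ox S(p)))\\
&=(\nu G_1\ox A)\lambda_V^{13}(v\ox b\ox S(p))=z^Vb\ox z^A.
\end{align*}
The first equality holds since $\nu$ is a comodule map. The second one follows
from \eqref{eq:inverse} and \eqref{eq:G}, and the last one from $\nu G_1=\nu$.

(3) and (4). By the first equality in \eqref{eq:coass} and the
anti-comultiplicativity of $S$, the respective left hand sides are
$$
\lambda^{12}\lambda^{13}(v\ox S(p_2)a\ox S(p_1))\quad\textrm{and}\quad
\lambda^{12}\lambda^{13}(v\ox S(p_2)p_3a\ox S(p_1)).
$$
The first expression is the right hand side of (3). By \eqref{eq:E2} and
\eqref{eq:comod}, the second one equals
$\lambda^{12}\lambda^{13}(v\ox a\ox S(p))$, which is the right hand side
of (4).
\end{proof}

\begin{theorem}\label{thm:generation}
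Any Hopf module $V$ is the sum of the ranges of morphisms $Q_\theta\to V$,
where $\theta:W\ox A\to W'$ is a local map and the $B$-modules $W$ and $W'$
are direct sums of copies of $V$.
\end{theorem}

\begin{proof}
Since $RV=V$, it suffices to construct, for any $e\in A$, such a morphism
whose range contains $\piR(e)V$. Put $U:=U_e$. Choose $l\in L$ such that
$le=e$, and put $r:=S(l)\in R$. By \eqref{eq:base}, $l$ is a left unit for
$U$. So $r$ is a right unit for $S(U)$. Let $P$ be associated to $r$ as in
Proposition \ref{prop:finite} and let $d\in A$ be a local unit for $P$. The
space $N:=S(U)d$ is finite dimensional by \eqref{eq:finite}. Put $X:=X_{NP}$.

\smallskip
{\em Step 1: a submodule $K$ of $V\ox A$.} By Lemma \ref{lem:Psi}~(2), the map
$$
\psi:V\ox A\to V\ox A/N,\qquad z\mapsto z^V\ox(z^Ad+N)
$$
is $B$-linear, where $B$ acts on the first factor of the codomain. Let $K$ be
the largest subcomodule of $V\ox A$ contained in $\Ker(\psi)$. As $KB$ is also
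such a subcomodule, $K$ is a $B$-submodule.

Let $Y$ be the smallest subspace such that $\Psi(K)\subseteq V\ox Y$. It is a
left coideal by Lemma \ref{lem:Psi}~(3). Since $Yd\subseteq N$, we have
$YP=YdP\subseteq NP$. Thus $Yr\subseteq Y_{NP}$ by Proposition
\ref{prop:finite}.

\smallskip
{\em Step 2: a comodule map $X\ox K\to V$.} By Step 1, there is a well-defined
map
$$
\pi:X\ox K\to V,\qquad x\ox z\mapsto z^V\langle x,z^Ar\rangle.
$$
It is $B$-linear by Lemma \ref{lem:Psi}~(2). It is a comodule map since, for
$x=[\omega]$,
\begin{align*}
\pi(x_0\ox z_0)\ox x_1z_1a
&=(z_0)^V\ox\big(\omega\hit((z_0)^Ar)\big)z_1a\\
&=\big(V\ox A\ox\omega((-)r)\big)
\big((z_0)^V\ox\Delta((z_0)^A)(z_1a\ox 1)\big)\\
&=\lambda(\pi(x\ox z)\ox a).
\end{align*}
These equalities follow from Lemma \ref{lem:XY}~(3), from \eqref{eq:base} and
from Lemma \ref{lem:Psi}~(4), respectively.

\smallskip
{\em Step 3: the range of $\pi$.} We have $E(R\ox 1)\subseteq R\ox L$ and
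$LS(U)=S(UR)\subseteq S(U)$. So Lemma \ref{lem:Psi}~(1) gives
$\Psi\Phi(U\ox V)\subseteq V\ox S(U)$. The subcomodule $\Phi(U\ox V)$ is
therefore annihilated by $\psi$, so it lies in $K$.

For $a\in A$, write $T_1(e\ox a)=\sum_i e^i\ox a^i$ with $e^i\in U$, and put
$\omega^i:=\epsilon((-)a^i)\in A'$. Using that $r$ is a right unit for $S(U)$,
and then \eqref{eq:S} and \eqref{eq:base}, we get
$$
\sum_i\pi([\omega^i]\ox\Phi(e^i\ox v))=
\sum_i(V\ox\epsilon)\big(E(v\ox S(e^i)a^i)\big)=\piR(e)\,\pbR(a)\,v.
$$
Hence the range of $\pi$ contains $\piR(e)RV=\piR(e)V$.

\smallskip
{\em Step 4: the local map.} Put $W:=X\ox V$ and $W':=X\ox V\ox A/N$, with $B$
acting on $V$. Abbreviate $M:=V\ox A$, and consider the $B$-linear maps
$$
\alpha:=\lambda_X^{13}:X\ox M\to W\ox A,\qquad
\widetilde\alpha:=\lt_X^{13}:W\ox A\to X\ox M.
$$
By the pentagon in \eqref{eq:comod}, $\alpha$ is a comodule map. By
\eqref{eq:inverse}, it restricts to an isomorphism between the ranges of $G_1$
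and $E_1^{13}$, and $\widetilde\alpha$ is the composite of $E_1^{13}$ with the
inverse isomorphism. The map $E_1^{13}$ acts on the last factor by left
multiplications with elements of $L$, so it is a comodule map by
\eqref{eq:base}. Thus $\widetilde\alpha$ is a comodule map too. Define
$\theta:=(X\ox\psi)\widetilde\alpha:W\ox A\to W'$. Explicitly,
$$
\theta(x\ox v\ox a)=x_0\ox v_0\ox(v_1S(a)S^2(x_1)d+N).
$$
Given finitely many elements $x$, choose $u$ such that $S(u)$ is a left unit
for the second legs of the finite sums $x_0\ox S^2(x_1)d$. Then $a$ can be
replaced by $ua$, for all $v$ and $a$. So $\theta$ is local.

\smallskip
{\em Step 5: the kernel of $\hat\theta$.} We claim that the subcomodule
$Z:=\widetilde\alpha(\Ker(\hat\theta))$ is equal to $G_1(X\ox K)$.

Since $\widetilde\alpha\alpha=G_1$ preserves $X\ox K$, the subcomodule
$\alpha(X\ox K)$ is annihilated by $\theta$. By Lemma \ref{lem:bounded}~(1) it
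lies in $\Ker(\hat\theta)$. This proves $G_1(X\ox K)\subseteq Z$.

Conversely, let $M'$ be the smallest subspace of $M$ such that
$Z\subseteq X\ox M'$. Then $M'\subseteq\Ker(\psi)$. Any $z\in Z$ is fixed by
$G_1$. So by \eqref{eq:G} and \eqref{eq:inverse}, we have in $X\ox M\ox A$
$$
(X\ox\lambda_M)(z\ox a)=G_1^{13}(X\ox\lambda_M)(z\ox a)=
\lt_X^{13}\lambda_{X\ox M}(z\ox a).
$$
The right hand side belongs to $\lt_X^{13}(Z\ox A)\subseteq X\ox M'\ox A$.
Hence $M'$ is a subcomodule, so $M'\subseteq K$. This proves the claim.

Consequently $\pi\widetilde\alpha:\Ker(\hat\theta)\to V$ is a well-defined
morphism. Since $\pi G_1=\pi$, it has the same range as $\pi$. This range is a
firm $B$-module, so it is also the range of the restriction to $Q_\theta$.
\end{proof}

\begin{remark}
The Hopf modules over the monoidal unit $B=R$ are the full comodules. So every
full comodule is a subquotient of a direct sum of copies of $A$.
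\end{remark}

\section{The structure theorem}\label{sec:structure}

Let $\Sigma$ be a Hopf module. Let $C$ be a subalgebra of $\End(\Sigma)$ with
local units, such that $C\Sigma=\Sigma$. The functor
$(-)\ox_C\Sigma:M_C\to\HM$ has the right adjoint
$$
V\mapsto V^c:=\Hom(\Sigma,V)\,C.
$$
The counit of the adjunction is the evaluation $\xi_V:V^c\ox_C\Sigma\to V$. We
say that $\Sigma$ {\em generates} $V$ if $\xi_V$ is surjective, that is, if
$V$ is a quotient of a direct sum of copies of $\Sigma$. We say that $\Sigma$
is {\em faithfully flat} if $(-)\ox_C\Sigma$ is exact on $M_C$ and annihilates
no non-zero object. Note that $M\ox_C\Sigma\cong MC\ox_C\Sigma$ for any right
$C$-module $M$.

\begin{definition}\label{def:coinv}
We call $C$ an {\em algebra of coinvariants} of $\Sigma$ if it is a left ideal
of $\End(\Sigma)$, and the range of each of its elements lies in a finitely
generated Hopf submodule of $\Sigma$.
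\end{definition}

The left ideal condition is taken from \cite{GTV,GT}. It says that
$\Sigma^c=C$. The second condition implies that $(-)^c$ preserves direct sums
and directed unions. If $A$ and $B$ have units and $\Sigma=B$, then the only
algebra of coinvariants is the usual coinvariant subalgebra of $B$.

Let $\Sigma^\dagger$ be the right $C$-module of bounded maps $\Sigma\to B$.
The {\em canonical map} is
$$
\mathsf{can}:\Sigma^\dagger\ox_C\Sigma\to B\bx A,\qquad
g\ox_C s\mapsto\hat g(s)=g(s_0)\ox s_1.
$$
Lemma \ref{lem:bounded}~(2) identifies it with $\xi_{B\bx A}$.

The next lemma is a standard argument of Gabriel--Popescu type, cf.\
\cite{GT}.

\begin{lemma}\label{lem:GP}
If $C$ is a left ideal of $\End(\Sigma)$, and $\Sigma$ is faithfully flat and
generates every Hopf module, then $(-)\ox_C\Sigma$ is an equivalence.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i=1}^n f^i\ox_C s^i$ is in the kernel of $\xi_V$. Then
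$(s^i)_i$ is in the kernel of $(f^i)_i:\Sigma^{\oplus n}\to V$, which is
generated by $\Sigma$. So there are $t^{ij}\in\Sigma^c=C$ and
$\sigma^j\in\Sigma$ such that $s^i=\sum_j t^{ij}\sigma^j$ and
$\sum_i f^it^{ij}=0$. It follows that $\sum_i f^i\ox_C s^i=0$. Thus the counit
is invertible. As $(-)\ox_C\Sigma$ reflects isomorphisms, so is the unit.
\end{proof}

For Schneider's criterion we assume that $S:A\to A$ is bijective.
Equivalently, $A$ is a regular weak multiplier Hopf algebra in the sense of
\cite{VDW1}. Then $A^{\mathsf{op}}$ satisfies our standing hypotheses too, see
\cite[Theorem 1.3]{BoYD}.

\begin{proposition}\label{prop:Schneider}
Assume that $S$ is bijective, $C$ is an algebra of coinvariants, $(-)^c$ is
exact and $\mathsf{can}$ is surjective. Then $V^c\neq 0$ for any non-zero Hopf
module $V$.
\end{proposition}

\begin{proof}
{\em Step 1: $\Sigma$ generates $A\ox_R V$ for any Hopf module $V$.} Apply
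\eqref{eq:inverse} to the $A^{\mathsf{op}}$-comodule $(V,\varrho,\lambda)$. It
shows that $\Phi$ induces an injection $A\ox_R V\to V\ox A$ with range
$(V\ox A)E$. This range contains $V\bx A$, because
$\varrho(b\ox a)E=\varrho(b\ox a)$ for $b\in B$ \cite[Lemma 4.10]{Bo}. It is a
firm $B$-module, because $A\ox V$ is so. Hence $A\ox_R V\cong V\bx A$. This is
a quotient of a direct sum of copies of $B\bx A$, which is generated by
$\Sigma$ by assumption.

\smallskip
{\em Step 2: an evaluation map.} For a finite dimensional subspace
$N\subseteq A$, consider the right coideal $S(Y_N)$ and the map
$$
\mathsf{ev}:S(Y_N)\ox X_N\to R,\qquad S(y)\ox x\mapsto\piR(x\hit y).
$$
It is a comodule map. Indeed, for $p:=x\hit y$ and $a\in A$,
\begin{align*}
\mathsf{ev}(S(y_2)\ox x_0)\ox S(y_1)x_1a&=\piR(p_2)\ox S(p_1)p_3a\\
&=(1\ox\piR(p))E(1\ox a)=\lambda_R(\piR(p)\ox a).
\end{align*}
The first equality follows from Lemma \ref{lem:XY}~(2) and coassociativity.
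The second one follows from \eqref{eq:E1} and \eqref{eq:S}. So any
$f\in(X_N\ox_R V)^c$ yields a morphism
$$
f^\sharp:S(Y_N)\ox_R\Sigma\to S(Y_N)\ox_R X_N\ox_R V\to R\ox_R V\cong V.
$$
We claim that $f^\sharp=0$ implies $f=0$. Let $f(s)=\sum_i x^i\ox_R v^i$. For
$a\in N$ and $u\in A$ we have $ua_1\ox a_2\in A\ox Y_N$. If $f^\sharp=0$, then
by \eqref{eq:S},
$$
0=\sum_i ua_1\ox_R\piR(x^i\hit a_2)v^i=\sum_i u(x^i\hit a)\ox_R v^i.
$$
Take for $u$ a local unit, and let $a$ run through a basis of $N$. We see that
$f(s)$ is annihilated by the embedding $X_N\ox_R V\to A^{\oplus n}\ox_R V$.
This proves the claim.

\smallskip
{\em Step 3.} Let $V\neq 0$. Then $A\ox_R V$ is non-zero, since $\piR\ox_R V$
maps it onto $V$. So $(A\ox_R V)^c\neq 0$ by Step 1. The comodule $A$ is a
quotient of a direct sum of comodules $X_N$. The functor $(-\ox_R V)^c$ is
exact and preserves direct sums. Hence there is a non-zero
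$f\in(X_N\ox_R V)^c$ for some $N$. By Step 2, we can choose
$z\in S(Y_N)\ox_R\Sigma$ such that $f^\sharp(z)\neq 0$.

By Step 1, $z=\sum_j h^j(s^j)$ for finitely many $h^j\in(A\ox_R\Sigma)^c$ and
$s^j\in\Sigma$. Since $A$ is the directed union of the right coideals
$S(Y_{N'})$, there is $N'\supseteq N$ such that all $h^j$ have their range in
$S(Y_{N'})\ox_R\Sigma$. By exactness, $f$ lifts to some
$g\in(X_{N'}\ox_R V)^c$. Then $g^\sharp$ extends $f^\sharp$, so
$\sum_j g^\sharp h^j(s^j)\neq 0$. Thus one of the elements
$g^\sharp h^j\in V^c$ is non-zero.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $A$ be a regular weak multiplier bialgebra with a left and right full
comultiplication and an antipode $S$. Let $B$ be a comodule algebra, let
$\Sigma\in\HM$, and let $C\subseteq\End(\Sigma)$ be a subalgebra with local
units such that $C\Sigma=\Sigma$. The following assertions are equivalent.
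\begin{itemize}
\item[{(a)}] The functor $(-)\ox_C\Sigma:M_C\to\HM$ is an equivalence.
\item[{(b)}] $C$ is an algebra of coinvariants, $\Sigma$ is faithfully flat
over $C$, and the map $\mathsf{can}:\Sigma^\dagger\ox_C\Sigma\to B\bx A$ is
bijective.
\end{itemize}
If $S$ is bijective, then they are equivalent also to the following.
\begin{itemize}
\item[{(c)}] $C$ is an algebra of coinvariants, the functor $(-)^c$ is exact,
and $\mathsf{can}$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) and (c). Both adjoint functors are exact and faithful, and
$\mathsf{can}$ is a component of the invertible counit. Invertibility of the
unit at $C$ says that $C=\Sigma^c$. The Hopf module $\Sigma$ is the directed
union of its finitely generated Hopf submodules, and $(-)^c$ preserves this
union. So $C$ is an algebra of coinvariants.

(b)$\Rightarrow$(a). Let $\mathcal P$ be the class of direct summands of
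direct sums of copies of $B$ in $M_B$. Since $(-)^c$ preserves direct sums,
$\xi_{W\bx A}$ is invertible for all $W\in\mathcal P$. The functor
$(-)^c\ox_C\Sigma$ preserves kernels. So $\xi_{Q_\theta}$ is invertible for
any local map $\theta:W\ox A\to W'$ with $W,W'\in\mathcal P$. By Theorem
\ref{thm:generation}, $\Sigma$ generates every Hopf module whose underlying
$B$-module is in $\mathcal P$. Any Hopf module $V$ is a quotient of such a
one, namely of $V\ox_R B$. We conclude by Lemma \ref{lem:GP}.

(c)$\Rightarrow$(a). The functor $(-\ox_C\Sigma)^c$ preserves cokernels and
direct sums, and the unit of the adjunction is invertible at the generator $C$
of $M_C$. Hence the unit is invertible. Then so is $(\xi_V)^c$ for any $V$. By
exactness and Proposition \ref{prop:Schneider}, the kernel and the cokernel of
$\xi_V$ vanish.
\end{proof}

\section{Galois extensions}\label{sec:Galois}

For $\Sigma=B$ there is a criterion which does not require us to determine
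$B^\dagger$. Assume that left multiplication by any $b\in B$ is a bounded map
$B\to B$. That is, $bb'_0\ox b'_1\in B\ox A$ for all $b,b'\in B$. This is one
half of the condition defining reduced coactions in \cite{VDZ}. Let $C$ be a
subalgebra of $\M(B)$ with local units and $CB=B$, whose elements act on $B$
from the left by comodule maps. We regard $C$ as a subalgebra of $\End(B)$.
For $W\in M_B$ there is then a natural morphism
$$
\beta_W:W\ox_C B\to W\bx A,\qquad w\ox_C b\mapsto wb_0\ox b_1,
$$
and $\beta:=\beta_B$ is the usual Galois map.

\begin{theorem}\label{thm:Galois}
In the above situation, the following hold.
\begin{itemize}
\item[{(1)}] If $C$ is a left ideal of $\End(B)$, the left $C$-module $B$ is
faithfully flat, and $\beta$ is bijective, then $(-)\ox_C B:M_C\to\HM$ is an
equivalence.
\item[{(2)}] If $S$ is bijective, $C$ is an algebra of coinvariants, $(-)^c$
is exact and $\beta$ is surjective, then all hypotheses of {\rm(1)} hold.
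\end{itemize}
\end{theorem}

\begin{proof}
(1) By naturality, $\beta_W$ is bijective for all $W$ in the class
$\mathcal P$ from the proof of Theorem \ref{thm:main}. Let
$\theta:W\ox A\to W'$ be local, with $W,W'\in\mathcal P$. For $w\in W$, choose
$u$ as in Definition \ref{def:local} and put $\kappa(w):=\theta(w\ox u)$. For
any $b\in B$,
$$
\theta\beta_W(w\ox_C b)=\theta(wb_0\ox ub_1)=\theta((w\ox u)b)=\kappa(w)b.
$$
As $W'$ is non-degenerate, this shows that $\kappa$ does not depend on the
choices and that it is a $C$-linear map $W\to W'$. Moreover,
$$
(\hat\theta\beta_W(w\ox_C b))(1\ox a)=
\theta\beta_W(w\ox_C b_0)\ox b_1a=\kappa(w)b_0\ox b_1a.
$$
That is, $\hat\theta\beta_W=\beta_{W'}(\kappa\ox_C B)$. By flatness,
$Q_\theta\cong\Ker(\kappa)\ox_C B$, which is generated by $B$. As in the proof
of Theorem \ref{thm:main}, we conclude by Theorem \ref{thm:generation} and
Lemma \ref{lem:GP}.

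(2) The map $\beta$ is the composite of $\mathsf{can}$ with the map induced by
the inclusion $B\to B^\dagger$. So $\mathsf{can}$ is surjective. By Theorem
\ref{thm:main}, it is bijective and $B$ is faithfully flat. By flatness,
$\beta$ is injective too.
\end{proof}

\begin{example}
For $B=A$ and $C=L$, the hypotheses of Theorem \ref{thm:Galois}~(1) always
hold. The resulting equivalence $(-)\ox_L A$ is that of
\cite[Theorem 7.12]{Bo}.
\end{example}

\begin{proof}
Any $t\in\End(A)$ commutes with $\lt$ and with right multiplications. Since
$\mu\lt(a\ox b)=\piL(a)b$, it follows that $t\circ\piL(a)=\piL(t(a))$. So $L$
is a left ideal, and $\piL:A\to L$ is a surjection of left $L$-modules. As
$\ox_L$ is exact, $A$ is faithfully flat. The map $\beta$ is induced by $T_2$,
so it is surjective by \eqref{eq:ranges}. By \eqref{eq:S}, the map
$a\ox b\mapsto aS(b_1)\ox_L b_2$ takes $T_2(a\ox b)$ to
$a\piL(b_1)\ox_L b_2=a\ox_L b$. So $\beta$ is injective.
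\end{proof}

If $A$ and $B$ have units, then $B^\dagger=B$ and $\mathsf{can}=\beta$. In
general, $\mathsf{can}$ cannot be replaced by $\beta$ in Theorem
\ref{thm:main}.

\begin{example}
For the multiplier Hopf algebra $A$ of finitely supported functions on
$\mathbb Z$, there are $B$ and $C$ as above such that $(-)\ox_C B$ is an
equivalence but $\beta$ is not surjective.
\end{example}

\begin{proof}
Full comodules are the modules over $\Lambda:=k[t,t^{-1}]$, via
$\lambda(v\ox\delta_n)=t^n\cdot v\ox\delta_n$. Let $\tau:\Lambda\to k$ be the
constant term. Put $B:=\Lambda\ox\Lambda$, with
$$
(x\ox y)(x'\ox y'):=\tau((1-t)yx')\,x\ox y',\qquad
t\cdot(x\ox y):=tx\ox t^{-1}y.
$$
The pairing $(y,x')\mapsto\tau((1-t)yx')$ is non-degenerate. So $B$ is a
directed union of matrix algebras, and $P\mapsto P\ox\Lambda$ is an
equivalence from vector spaces to $M_B$. Since $t$ acts by an automorphism,
$B$ is a comodule algebra. The Hopf module structures on $P\ox\Lambda$ are
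given by $\gamma\ox t^{-1}$, for automorphisms $\gamma$ of $P$. Embed
$C:=\Lambda$ in $\M(B)$ by $c(x\ox y)c'=cx\ox yc'$. Then
$P\mapsto P\ox_C B\cong P\ox\Lambda$ is an equivalence $M_C\to\HM$.

The Galois map is given by the finite sum
$$
\beta((x\ox y)\ox_C(x'\ox y'))=
\sum_n\tau((1-t)yx't^n)\,x\ox t^{-n}y'\ox\delta_n.
$$
Its coefficients add up to the value of $(1-t)yx'$ at $t=1$, which is zero. So
the range of $\beta$ is annihilated by the non-zero map
$x\ox y\ox\delta_n\mapsto x\ox t^ny$ on $B\bx A=B\ox A$.
\end{proof}

Over a unital bialgebra, faithfully flat descent does not need an antipode. In
the multiplier setting it does.

\begin{example}\label{ex:no_antipode}
The implication (b)$\Rightarrow$(a) in Theorem \ref{thm:main} fails for some
regular multiplier bialgebra with local units and a left and right full
comultiplication, but without an antipode.
\end{example}

\begin{proof}
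Let $A$ have a basis $\{g_n\}_{n\in\mathbb N}$, with $g_ng_m=g_{\min(n,m)}$,
$\Delta(g_n)=g_n\ox g_n$, $\epsilon(g_n)=1$ and $E=1$. Let $B=k$ be the
trivial comodule, and let $\Sigma=A$. The comodules $kg_n$ are pairwise
non-isomorphic, so $\End(\Sigma)=\prod_n k$. Its ideal $C=\bigoplus_n k$ is an
algebra of coinvariants, over which $\Sigma\cong C$ is faithfully flat. Every
functional on $A$ is bounded, and $\mathsf{can}$ takes the basis
$\{g_n^*\ox_C g_n\}$ of its domain to $\{g_n\}$. So (b) holds. But no $g_n$ is
a unit of $A$, so there is no non-zero comodule map $A\to k$. Thus $k^c=0$ and
(a) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} G. B\"ohm,
{\em Comodules over weak multiplier bialgebras}, arXiv:1311.2730.

\bibitem{BoYD} G. B\"ohm,
{\em Yetter-Drinfeld modules over weak multiplier bialgebras},
arXiv:1311.3027.

\bibitem{BGL} G. B\"ohm, J. G\'omez-Torrecillas and E. L\'opez-Centella,
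{\em Weak multiplier bialgebras}, arXiv:1306.1466.

\bibitem{BoLa} G. B\"ohm and S. Lack,
{\em Multiplier Hopf monoids}, arXiv:1511.03806.

\bibitem{BTW} T. Brzezi\'nski, R. B. Turner and A. P. Wrightson,
{\em The structure of weak coalgebra-Galois extensions}, arXiv:math/0411230.

\bibitem{CaDG} S. Caenepeel and E. De Groot,
{\em Galois theory for weak Hopf algebras}, arXiv:math/0406186.

\bibitem{DC} K. De Commer,
{\em Galois objects for algebraic quantum groups}, J. Algebra 321 (2009).

\bibitem{DoTa} Y. Doi and M. Takeuchi,
{\em Hopf-Galois extensions of algebras, the Miyashita-Ulbrich action, and
Azumaya algebras}, J. Algebra 121 (1989).

\bibitem{EKGT} L. El Kaoutit and J. G\'omez-Torrecillas,
{\em Comatrix corings: Galois corings, descent theory, and a structure theorem
for cosemisimple corings}, arXiv:math/0207205.

\bibitem{GT} J. G\'omez-Torrecillas,
{\em Comonads and Galois corings}, arXiv:math/0607043.

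\bibitem{GTV} J. G\'omez-Torrecillas and J. Vercruysse,
{\em Comatrix corings and Galois comodules over firm rings},
arXiv:math/0509106.

\bibitem{Schn} H.-J. Schneider,
{\em Principal homogeneous spaces for arbitrary Hopf algebras},
Israel J. Math. 72 (1990).

\bibitem{Tom} H. Tominaga,
{\em On $s$-unital rings}, Math. J. Okayama Univ. 18 (1976).

\bibitem{VD} A. Van Daele,
{\em Tools for working with multiplier Hopf algebras},
Arab. J. Sci. Eng. 33 (2008).

\bibitem{VDW1} A. Van Daele and S. Wang,
{\em Weak multiplier Hopf algebras. The main theory}, arXiv:1210.4395.

\bibitem{VDW2} A. Van Daele and S. Wang,
{\em Weak multiplier Hopf algebras II. The source and target algebras},
arXiv:1403.7906.

\bibitem{VDZ} A. Van Daele and Y. Zhang,
{\em Galois theory for multiplier Hopf algebras with integrals},
Algebr. Represent. Theory 2 (1999).

\bibitem{Zhou} N. Zhou,
{\em Coactions of weak multiplier Hopf algebras}, arXiv:2610.24406.

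\end{thebibliography}

\end{document}
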